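\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\USp}{\operatorname{USp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\ave}[1]{\Big\langle #1\Big\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\hf}{\widehat f}
\newcommand{\tP}{\widetilde\Phi}
\newcommand{\sumb}{\sideset{}{^\flat}\sum}

\begin{document}

\title[$n$-level densities without GRH]{The $n$-level densities of quadratic Dirichlet $L$-functions without GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}

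\begin{abstract}
The $n$-level densities of quadratic Dirichlet $L$-functions are known to match the symplectic prediction for Fourier support in $\sum|u_i|<2$ under GRH, and in $\sum|u_i|<1$ unconditionally. We prove agreement for all $n$ in the range $\sum|u_i|<8/5$ unconditionally, and in the range $\sum|u_i|<2$ with the density hypothesis in place of GRH. The $n$th moment of the one-level density is evaluated unconditionally for support in $|u|<4/(2n+3)$, which is asymptotic to the GRH range $2/n$. The proof combines a truncated summation formula for square-free integers with Heath-Brown's estimates for real characters and the recently established zero-free half-plane $\Re s>7/8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Katz and Sarnak \cite{KS1,KS2} conjectured that, in a family of $L$-functions, the zeros near the central point are distributed like the eigenvalues near $1$ of large matrices from a classical compact group. The evidence comes largely from computing $n$-level densities for test functions with restricted Fourier support. Much of it depends on the Generalized Riemann Hypothesis (GRH), which is used to bound the sums over primes arising from the explicit formula. The statistic itself makes sense without GRH, because the test functions are entire.

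We consider the family $L(s,\chi_{8d})$ with $d>0$ odd and square-free. Label the non-trivial zeros, with multiplicity, as $1/2+i\gamma_d^{(j)}$ for $j=\pm1,\pm2,\dots$, so that $\gamma_d^{(-j)}=-\gamma_d^{(j)}$. We do not assume that the $\gamma_d^{(j)}$ are real. A \emph{test function} on $\R^n$ is a Schwartz function $f$, even in each variable, whose transform $\hf(u)=\int f(x)e^{-2\pi i x\cdot u}dx$ has compact support. With $L=\log X$, put
\[
D^{(n)}(d;f)=\sum_{\substack{j_1,\dots,j_n\\ |j_i|\text{ distinct}}} f\Big(\frac{L}{2\pi}\gamma_d^{(j_1)},\dots,\frac{L}{2\pi}\gamma_d^{(j_n)}\Big).
\]
As in \cite{ERR}, we average with a fixed smooth weight $\Phi$, compactly supported in $(1,2)$ and of integral $1$:
\[
\langle F\rangle=\frac{\pi^2}{4X}\sum_{d\ge1}\mu^2(2d)\,\Phi(d/X)F(d).
\]
The Katz--Sarnak Density Conjecture predicts that $\langle D^{(n)}(d;f)\rangle\to\int fW^{(n)}_{\USp}$, where
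\[
W^{(n)}_{\USp}(x)=\det\Big(\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)}-\frac{\sin\pi(x_i+x_j)}{\pi(x_i+x_j)}\Big)_{1\le i,j\le n}.
\]

For quadratic characters, Rubinstein \cite{Rub} proved the conjecture without GRH when $\hf$ is supported in $\sum|u_i|<1$. To our knowledge this range has not since been enlarged unconditionally, even for $n=1$. Under GRH, \"Ozl\"uk and Snyder \cite{OS} and Katz and Sarnak \cite{KS2} reached $|u|<2$ for $n=1$; see \cite{FPS} for lower order terms. Gao \cite{Gao} evaluated the densities under GRH for $\sum|u_i|<2$ and identified the answer with the prediction for $n\le3$. Levinson and Miller \cite{LM} made the identification for $n\le7$. Entin, Roditty-Gershon and Rudnick \cite{ERR} made it for all $n$, and Mason and Snaith \cite{MS} gave another proof.

The boundary $\sum|u_i|=1$ is significant. Inside it only diagonal terms contribute, and the moments of linear statistics are Gaussian. Outside it a second main term appears. In this paper we cross this boundary without GRH.

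\begin{theorem}\label{thm:main}
Let $n\ge1$, and let $f$ be a test function on $\R^n$ with $\hf$ supported in $\sum_{i=1}^n|u_i|<8/5$. Then
\begin{equation}\label{eq:main}
\ave{D^{(n)}(d;f)}=\int_{\R^n}f(x)W^{(n)}_{\USp}(x)\,dx+O_{f,\Phi}\Big(\frac1{\log X}\Big).
\end{equation}
\end{theorem}

Let $N(\sigma,T;D)$ be the total number of zeros with $\Re\rho\ge\sigma$ and $|\Im\rho|\le T$ of the $L$-functions of primitive quadratic characters of conductor at most $D$. By the \emph{density hypothesis} we mean that, for some constant $C$,
\begin{equation}\label{eq:DH}
N(\sigma,T;D)\ll_{\sigma,\vep}T^CD^{2(1-\sigma)+\vep}\qquad(1/2<\sigma<1,\quad D,T\ge2).
\end{equation}
It is implied by GRH, and already by the Lindel\"of hypothesis for real characters (see \cite{Co}).

\begin{theorem}\label{thm:DH}
Assume \eqref{eq:DH}. Then \eqref{eq:main} holds for all $n$ when $\hf$ is supported in $\sum_{i=1}^n|u_i|<2$.
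\end{theorem}

For high moments of linear statistics we get nearly the whole GRH range unconditionally. For a test function $f$ on $\R$ write $Z(d;f)=D^{(1)}(d;f)$. For $U\in\USp(2N)$ with eigenangles $\vartheta_{\pm1},\dots,\vartheta_{\pm N}\in[-\pi,\pi]$, where $\vartheta_{-j}=-\vartheta_j$, write $Z(U;f)=\sum_jf(N\vartheta_j/\pi)$.

\begin{theorem}\label{thm:moments}
Let $f_1,\dots,f_n$ be test functions on $\R$ with $\hf_i$ supported in $[-\tau_i,\tau_i]$, where $\sum_i\tau_i+\frac32\max_i\tau_i<2$. Then
\begin{equation}\label{eq:moments}
\ave{\prod_{i=1}^nZ(d;f_i)}=\lim_{N\to\infty}\int_{\USp(2N)}\prod_{i=1}^nZ(U;f_i)\,dU+O\Big(\frac1{\log X}\Big).
\end{equation}
In particular, the $n$th moment of $Z(d;f)$ has the predicted limit when $\hf$ is supported in $|u|<4/(2n+3)$.
\end{theorem}

The earlier ranges for this moment were $|u|<1/n$ unconditionally and $|u|<2/n$ under GRH.

The argument has four steps.
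\begin{enumerate}
\item We write the random matrix moments as a Gaussian term plus a correction.
\item We transform the sum over square-free $d$ into a short dual sum, again over square-free integers.
\item We show that the principal characters in the dual sum produce exactly the correction in (1). What remains is an estimate for sums over primes, on average over quadratic characters.
\item We prove this estimate from zero-density bounds for Theorems \ref{thm:main} and \ref{thm:DH}, and from the quadratic large sieve for Theorem \ref{thm:moments}.
\end{enumerate}

\begin{remark}
Step (4) uses the zero-free half-plane $\Re s>7/8$ from the 2026 preprint \cite{OAI}, which we quote as Theorem \ref{thm:qrh}. The word ``unconditional'' is to be read with this input. Theorems \ref{thm:main} and \ref{thm:DH} need only some zero-free half-plane $\Re s>B$ with $B<1$; see \S\ref{sec:B}. We do not reach support $2$ unconditionally, and \S\ref{sec:limit} describes the obstacle.
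\end{remark}

\begin{remark}
Several ideas are borrowed. Poisson summation in $d$, with a second main term coming from squares, is the method of \cite{OS,So,Gao}. We apply it in the form of a functional equation, as in the multiple Dirichlet series approach of \v Cech \cite{Ce}. A summation formula with square-free variables on both sides is also behind Heath-Brown's large sieve \cite{HB}. Devin, Fiorilli and S\"odergren \cite{DFS} used zero-density estimates in place of GRH for low-lying zeros of cusp form $L$-functions.
\end{remark}

In \S\ref{sec:prelim} we collect the quoted results and formulate the prime sum estimate. In \S\ref{sec:match} we evaluate both sides and reduce their agreement to this estimate, which we prove in \S\ref{sec:estimate}. We discuss the limits of the method in \S\ref{sec:concl}.

\section{Analytic preliminaries}\label{sec:prelim}

\subsection{Notation and quoted results}

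We write $[n]=\{1,\dots,n\}$, $\widetilde h(w)=\int_0^\infty h(x)x^{w-1}dx$ and $\zeta_c(s)=\zeta(s)\prod_{p\mid c}(1-p^{-s})$. The Liouville function is $\lambda$. The \emph{square-free part} of a non-zero integer $m$ is the square-free integer $\kappa$ for which $m/\kappa$ is a square. The symbol $\sum^\flat$ denotes a sum over square-free integers $\kappa\ne1$ of either sign.

The test functions $f_1,\dots,f_n$ have $\hf_i$ supported in $[-\tau_i,\tau_i]$, and we always assume that
\[
\theta:=\tau_1+\dots+\tau_n<2.
\]
The number $\vep>0$ is small and fixed, and $X$ is large. Implied constants may depend on $n$, $\vep$, $\Phi$, the $\tau_i$ and the $f_i$. The constant in an exponent $O(\vep)$ is independent of $\vep$.

\begin{theorem}[{\cite[Theorem 1.1]{OAI}}]\label{thm:qrh}
No Dirichlet $L$-function has a zero with $\Re s>7/8$.
\end{theorem}

\begin{theorem}[{Heath-Brown \cite[Theorems 1 and 3]{HB}}]
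With $\sum^*$ running over odd square-free positive integers, and for any complex $a_q$,
\begin{equation}\label{eq:LS}
\sideset{}{^*}\sum_{k\le D}\Big|\sideset{}{^*}\sum_{q\le Q}a_q\leg qk\Big|^2\ll_\vep(DQ)^\vep(D+Q)\sideset{}{^*}\sum_{q\le Q}|a_q|^2.
\end{equation}
For $1/2<\sigma<1$ and $D,T\ge2$,
\begin{equation}\label{eq:ZD}
N(\sigma,T;D)\ll_\vep(DT)^\vep D^{3(1-\sigma)/(2-\sigma)}T^{(3-2\sigma)/(2-\sigma)}.
\end{equation}
\end{theorem}

\subsection{Sums over primes}

An \emph{$A$-weight} is a smooth complex-valued function $h$, supported in $[1,2]$, with $|h^{(j)}|\le1$ for $0\le j\le A$. Set
\[
T(\kappa;h,P)=\sum_{p>2}\leg\kappa p\frac{\log p}{\sqrt p}\,h(p/P).
\]
Suppose we are given $J\subseteq[n]$ and, for each $i\in J$, an $A$-weight $h_i$ and a length $1\le P_i\le X^{\tau_i}$. For $I\subseteq J$ put
\[
Q_I=\prod_{i\in I}P_i,\qquad R_I(\kappa)=\prod_{i\in I}\big(1+|T(\kappa;h_i,P_i)|\big),
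\]
and abbreviate $Q=Q_J$. Empty products are $1$.

\begin{definition}
The tuple $(\tau_1,\dots,\tau_n)$ is \emph{admissible} if there are $\delta>0$ and $A\ge1$ such that
\begin{equation}\label{eq:key}
\sumb_{|\kappa|\le D}R_J(\kappa)\ll X^{-\delta}\big(\sqrt Q+\sqrt{XD}\big)
\end{equation}
uniformly in all such $J$, $h_i$, $P_i$ and all $1\le D\le X^{\theta/2+\delta}$.
\end{definition}

Every sub-tuple of an admissible tuple is admissible.

\subsection{The square-free obstruction}

GRH enters Gao's argument twice. It bounds the non-principal terms after Poisson summation, and \eqref{eq:key} will replace this use. It also bounds the terms with large $a$ in the expansion $\mu^2(d)=\sum_{a^2\mid d}\mu(a)$. These include about $X^{1/2}$ integers $d=a^2d'$ with $d'$ bounded. For each of them Theorem \ref{thm:qrh} allows a prime sum of size $X^{3\theta/8}$, so taking absolute values fails once $\theta>4/3$. For this reason we keep the square-free condition inside the generating Dirichlet series.

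\section{Matching the two sides}\label{sec:match}

Both sides will lead to the following expression. For $I\subseteq[n]$, let $\mathcal P(I)$ be the set of partitions of $I$ into singletons and pairs. Define
\begin{align*}
\mathcal G(I)&=\sum_{\pi\in\mathcal P(I)}\ \prod_{\{i\}\in\pi}\frac12\int_0^\infty\hf_i(u)\,du\prod_{\{i,j\}\in\pi}\int_0^\infty u\hf_i(u)\hf_j(u)\,du,\\
\mathcal E(J)&=\sum_{\xi\in\{\pm1\}^J}\int_{\R_{\ge0}^J}\one\Big[\sum_{i\in J}\xi_iu_i>1\Big]\prod_{i\in J}\xi_i\hf_i(u_i)\,du_i,
\end{align*}
and
\begin{equation}\label{eq:M}
\mathcal M=\mathcal G([n])-\frac12\sum_{\varnothing\ne J\subseteq[n]}\mathcal G([n]\setminus J)\,\mathcal E(J).
\end{equation}
Up to sign, $\mathcal E(J)$ is the off-diagonal integral of \cite{Gao,LM}.

\subsection{The random matrix side}

Put $S(U;f)=-\frac1{2N}\sum_{k\ge1}\hf(\frac k{2N})\tr U^k$. Periodizing $f(N\vartheta/\pi)$ and expanding in a Fourier series gives, for every $C>0$,
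\begin{equation}\label{eq:ZU}
Z(U;f)=\hf(0)-2S(U;f)+O_C(N^{-C}).
\end{equation}
The moments of traces that we need were computed by Entin and Pirani \cite{EP} using function fields. Appendix \ref{app} gives a direct proof of the following form.

\begin{lemma}\label{lem:traces}
Let $k_1,\dots,k_n\ge1$ with $\sum k_i\le4N$, and put
\[
G(I)=\sum_{\pi\in\mathcal P(I)}\prod_{\{i\}\in\pi}\one[2\mid k_i]\prod_{\{i,j\}\in\pi}k_i\one[k_i=k_j].
\]
Then $\int_{\USp(2N)}\prod_{i=1}^n(-\tr U^{k_i})\,dU$ equals
\[
G([n])-\sum_{\varnothing\ne J\subseteq[n]}G([n]\setminus J)\sum_{\xi\in\{\pm1\}^J}\one\Big[\sum_{i\in J}\xi_ik_i\text{ is even and}>2N\Big]\prod_{i\in J}\xi_i.
\]
\end{lemma}

Multiply by $\prod_i\hf_i(k_i/2N)/2N$ and sum over the $k_i$. The lemma applies to every non-zero term, since $\theta<2$. The resulting sums are Riemann sums, in which each parity condition contributes a factor $1/2$. Hence
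\begin{equation}\label{eq:RMT}
\lim_{N\to\infty}\int_{\USp(2N)}\prod_{i=1}^nS(U;f_i)\,dU=\mathcal M.
\end{equation}

\subsection{A summation formula for square-free integers}

In this subsection and the next, $\Phi$ is any smooth function with compact support in $(1,2)$. Let $c>1$ be odd and square-free, and let $\psi=(\frac\cdot c)$. This character is real and primitive, so by \cite[Corollary 10.9]{MV}
\[
L(s,\psi)=c^{1/2-s}\gamma_c(s)L(1-s,\psi),\qquad \gamma_c=\gamma^++\leg{-1}c\gamma^-,
\]
where
\[
\gamma^\pm(s)=(2\pi)^{s-1}\Gamma(1-s)\Big(\sin\frac{\pi s}2\pm\cos\frac{\pi s}2\Big).
\]
The functions $\gamma^\pm$ are holomorphic in $\Re s<1$ and grow at most polynomially in vertical strips. For $k\ge1$ and $H\ge 1$ define
\begin{gather*}
a_k(s)=\zeta_c(2s)k^{-s},\qquad a_k^*(s)=c^{1/2-s}\gamma_c(s)\zeta_c(2-2s)k^{s-1},\\
\mathcal K(s,w)=\frac{2s-1}{2w-1}\cdot\frac{H^{s-w}e^{(s-w)^2}}{s-w}.
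\end{gather*}

\begin{lemma}\label{lem:sum}
Suppose that $c$ has at most $n$ prime factors, that $H^2\le c\le2^nH^2$ with $1\le H\le X$, and that $1/2\le Y\le X$. Then
\[
\sum_{d\ge1}\mu^2(d)\psi(d)\Phi\Big(\frac dY\Big)=\sum_{k\le HX^\vep}\mu^2(k)\psi(k)\Big(\Phi\Big(\frac kY\Big)+V(k)+E(k)-E^*(k)\Big)+O(X^{-10}),
\]
where
\begin{align*}
V(k)&=\frac1{2\pi i}\int_{(1/2+\vep)}\frac{\tP(w)Y^w}{\zeta_c(2w)}\,a_k^*(w)\,dw,\\
E(k)&=\frac1{(2\pi i)^2}\int_{(1/2+\vep)}\frac{\tP(w)Y^w}{\zeta_c(2w)}\int_{(0)}\mathcal K(s,w)a_k(s)\,ds\,dw,\\
E^*(k)&=\frac1{(2\pi i)^2}\int_{(1/2+\vep)}\frac{\tP(w)Y^w}{\zeta_c(2w)}\int_{(1-\vep)}\mathcal K(s,w)a_k^*(s)\,ds\,dw.
\end{align*}
\end{lemma}

\begin{proof}
We have $\sum_d\mu^2(d)\psi(d)d^{-w}=L(w,\psi)/\zeta_c(2w)$, which continues holomorphically to $\Re w>1/2$. The left-hand side is therefore
\[
\frac1{2\pi i}\int_{(1/2+\vep)}\frac{\tP(w)Y^w}{\zeta_c(2w)}L(w,\psi)\,dw.
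\]
By Cauchy's theorem, followed by the functional equation on the line $\Re s=-1$,
\begin{align*}
L(w,\psi)&=\frac1{2\pi i}\Big(\int_{(2)}-\int_{(-1)}\Big)\mathcal K(s,w)L(s,\psi)\,ds\\
&=\sum_{k\ge1}\frac{\mu^2(k)\psi(k)}{2\pi i}\Big(\int_{(2)}\mathcal K(s,w)a_k(s)\,ds-\int_{(-1)}\mathcal K(s,w)a_k^*(s)\,ds\Big).
\end{align*}
On vertical lines $\tP(w)e^{(s-w)^2}$ decays faster than any power of $|s|+|w|$. This justifies all interchanges and contour shifts.

For $k>HX^\vep$, move the two $s$-integrals to $\Re s=C$ and $\Re s=1-C$, with $C$ large. No poles are crossed. Since $c\asymp H^2$, the $k$th term contributes $O_C(X(H/k)^C)$, and the total is $O(X^{-10})$.

For $k\le HX^\vep$, move them to $\Re s=0$ and $\Re s=1-\vep$. The factor $2s-1$ cancels the poles of $a_k$ and $a_k^*$ at $s=1/2$, so only $s=w$ is crossed. The residues give $a_k(w)+a_k^*(w)$, whose $w$-integrals are $\Phi(k/Y)$ and $V(k)$. The shifted integrals give $E(k)-E^*(k)$.
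\end{proof}

\subsection{The number theory side}

Put
\[
S(d;f)=\frac1L\sum_{m\ge1}\frac{\Lambda(m)\chi_{8d}(m)}{\sqrt m}\hf\Big(\frac{\log m}L\Big).
\]

\begin{proposition}\label{prop:NT}
If $(\tau_1,\dots,\tau_n)$ is admissible, then
\[
\ave{\prod_{i=1}^nS(d;f_i)}=\tP(1)\mathcal M+O(1/L).
\]
\end{proposition}

\begin{proof}
Let $\mathbf m=(m_1,\dots,m_n)$ run over tuples of odd prime powers with $m_i\le X^{\tau_i}$, and put $m=\prod m_i$. Let $c$ be the square-free part of $m$, and let $r$ be the product of the primes dividing $m$ but not $c$. The average equals $\frac{\pi^2}{4X}\sum_{\mathbf m}\alpha(\mathbf m)\mathcal A(m)$, where
\[
\alpha(\mathbf m)=\prod_{i=1}^n\frac{\Lambda(m_i)}{L\sqrt{m_i}}\hf_i\Big(\frac{\log m_i}L\Big),\qquad
\mathcal A(m)=\sum_{(d,2r)=1}\mu^2(d)\leg{2d}c\Phi\Big(\frac dX\Big).
\]
If $c=1$, the generating series of $\mathcal A(m)$ is $\zeta(w)\zeta(2w)^{-1}\prod_{p\mid2m}(1+p^{-w})^{-1}$. Shifting to $\Re w=3/4$ gives
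\begin{equation}\label{eq:diag}
\mathcal A(m)=\frac{4X}{\pi^2}\tP(1)\prod_{p\mid m}\Big(1+\frac1p\Big)^{-1}+O(X^{3/4}).
\end{equation}
Steps 1--3 treat the tuples with $c>1$.

\medskip\noindent\emph{Step 1: applying the summation formula.}
Let $J$ be the set of $i$ for which $m_i$ is a prime $p_i$ dividing no other $m_j$. Then $b=\prod_{i\notin J}m_i$ is square-full, and the $p_i$ are distinct and prime to $2b$. If $b_0$ is the square-free part of $b$, then $c=b_0\prod_{i\in J}p_i$. The number $r$ depends only on $b$, and $b_0r^2\le b$.

We fix $J$ and $(m_i)_{i\notin J}$. Every prime factor of $b$ occurs at least twice, so the sum of $\prod_{i\notin J}\Lambda(m_i)m_i^{-1/2}$ over these choices is $L^{O(1)}$.

Choose a smooth $\Omega\ge0$ supported in $[1,2]$ such that $\sum_P\Omega(x/P)=1$ for $x\ge2$, where $P$ runs over $2^{j/2}$, $j\ge1$. Insert the factors $\Omega(p_i/P_i)$ and fix the $P_i\le X^{\tau_i}$. Put $Q=\prod_{i\in J}P_i$ and $H=(b_0Q)^{1/2}$. Then
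\begin{equation}\label{eq:H}
H^2\le c\le2^nH^2,\qquad rH\le(bQ)^{1/2}\le X^{\theta/2}.
\end{equation}

The condition $(d,2r)=1$ multiplies the generating series by $\prod_{p\mid2r}(1+\psi(p)p^{-w})^{-1}$. Thus
\[
\mathcal A(m)=\sum_{\substack{e\mid(2r)^\infty\\ e\le2X}}\lambda(e)\psi(2e)\sum_{d\ge1}\mu^2(d)\psi(d)\Phi\Big(\frac{de}X\Big).
\]
There are $O(L^{n+1})$ values of $e$. Fix one, and let $e_0$ be the square-free part of $2e$, so that $e_0\le2\min(e,r)$. Apply Lemma \ref{lem:sum} with $Y=X/e$; its error term is negligible. Split $V=V^++(\frac{-1}c)V^-$ according to the decomposition of $\gamma_c$, and split $E^*$ likewise.

Each term now carries a symbol $(\frac{\pm2ek}c)$. As $k$ is square-free and $(2e,c)=1$, this equals $(\frac\kappa c)$, where $\kappa$ is the square-free part of $\pm2ek$. For a fixed sign the map $k\mapsto\kappa$ is injective, and $|\kappa|\le e_0k$. We have $\kappa=1$ exactly when the sign is $+$ and $k=e_0$.

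\medskip\noindent\emph{Step 2: the terms with $\kappa\ne1$.}
Restrict to a dyadic range $K/2<k\le K$ with $1\le K\le2HX^\vep$, and put
\[
D=e_0K,\qquad\Delta=\min\big(X/\sqrt Q,\ \sqrt{X/D}\big).
\]
By \eqref{eq:H} we have $D\le4X^{\theta/2+\vep}$, which is in the range of \eqref{eq:key} if $\vep<\delta$.

Fix the variables of integration. Apart from the symbol, the integrands depend on each $p_i$ through a factor $v_i(p_i)$. For the terms $\Phi$, $E$ and $E^*$ respectively, $v_i(y)$ is
\[
1,\qquad\frac{1-y^{-2s}}{1-y^{-2w}},\qquad\Big(\frac y{P_i}\Big)^{1/2-s}\frac{1-y^{2s-2}}{1-y^{-2w}},
\]
where in the last case we have taken out $(b_0Q)^{1/2-s}=H^{1-2s}$. For $V^\pm$ it is the third expression with $s=w$, and we may use either of the lines $\Re w=1/2+\vep$ and $\Re w=1-\vep$.

On all these lines, for $y\ge\sqrt2$, the powers $y^{-2s}$ and $y^{2s-2}$ that occur have modulus at most $1$, and $|y^{-2w}|\le2^{-1/2}$. Hence
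\[
x\longmapsto\Omega(x)\,\hf_i\Big(\frac{\log xP_i}L\Big)v_i(xP_i)
\]
is $O((1+|s|+|w|)^A)$ times an $A$-weight $h_i$, which does not depend on $k$. Moreover
\begin{equation}\label{eq:distinct}
\sum_{\substack{(p_i)_{i\in J}\text{ distinct}\\ p_i\nmid2b}}\ \prod_{i\in J}\leg\kappa{p_i}\frac{\log p_i}{\sqrt{p_i}}h_i(p_i/P_i)\ll L^{O(1)}R_J(\kappa).
\end{equation}
To see this, remove the distinctness condition by M\"obius inversion over the set partitions of $J$. A block with at least two elements contributes $L^{O(1)}$ trivially. A singleton $\{i\}$ contributes $T(\kappa;h_i,P_i)+O(1)$, because $b$ has at most $n$ prime factors.

The Euler factors at primes dividing $b_0$ are bounded. Polynomial growth in $s$ and $w$ is absorbed by the decay of $\tP(w)$ and $e^{(s-w)^2}$. We claim that the remaining powers of $Y$, $H$ and $k$ are $\ll X^{O(\vep)}\Delta$ in every case.
\begin{itemize}
\item The term $\Phi(k/Y)$ vanishes unless $K\le4Y$. Then $D\le8X$, and since $Q\le X^2$ we have $1\ll\Delta$.
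\item For $V^\pm$ the factor is $Y^wH^{1-2w}k^{w-1}$. On $\Re w=1/2+\vep$ it is $\ll X^{O(\vep)}(Y/K)^{1/2}$, and $Y/K\le2X/D$. On $\Re w=1-\vep$ it is $\ll X^{O(\vep)}Y/H$, and $Y/H\le X/\sqrt Q$. We use the better line.
\item For $E$ and $E^*$ the factors are $Y^wH^{s-w}k^{-s}$ and $Y^wH^{1-s-w}k^{s-1}$. Both are $\ll X^{O(\vep)}(Y/H)^{1/2}$. Here $Y/H\le4X^{1+\vep}/D$, and also $(Y/H)^{1/2}\le(X/\sqrt Q)^{1/2}\le X/\sqrt Q$.
\end{itemize}
Now sum over $k$ inside the integrals, using \eqref{eq:distinct} and \eqref{eq:key}. The result is
\[
\ll X^{-\delta+O(\vep)}\Delta\big(\sqrt Q+\sqrt{XD}\big)\ll X^{1-\delta+O(\vep)}.
\]
Summing over the parameters we fixed costs a power of $L$.

\medskip\noindent\emph{Step 3: the terms with $\kappa=1$.}
For each tuple, the principal terms coming from $\Phi$, $E$ and $E^*$ are
\begin{equation}\label{eq:triv}
\ll X^{O(\vep)}\big(1+(X/H)^{1/2}\big).
\end{equation}
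The other principal term satisfies $V^+(e_0)\ll(X/e)^{1/2+\vep}e_0^{-1/2+\vep}$, for every $e$. Since $\sum_{e\mid(2r)^\infty}e^{-\vep}\ll1$, dropping the conditions $e\le2X$ and $e_0\le HX^\vep$ from $\sum_e\lambda(e)V^+(e_0)$ also costs at most \eqref{eq:triv}. Summed trivially over the primes $p_i$, these errors give
\[
\ll X^{O(\vep)}\big(Q^{1/2}+X^{1/2}Q^{1/4}\big)\ll X^{1/2+\theta/4+O(\vep)}.
\]
We fix $\vep$ so small that this bound and that of Step 2 are $O(X^{1-\vep})$. With this total error, we may replace $\mathcal A(m)$ by
\[
\mathcal A_0(m)=\sum_{e\mid(2r)^\infty}\lambda(e)V^+(e_0)\qquad(Y=X/e).
\]
This does not involve $H$, so the partition of unity can be removed.

An Euler product computation gives
\[
\sum_{e\mid(2r)^\infty}\lambda(e)e^{-w}e_0^{w-1}=\frac{2^{w-1}-2^{-w}}{1-2^{-2w}}\prod_{p\mid r}\frac{1-p^{-1}}{1-p^{-2w}}.
\]
Also $\zeta_c(2-2w)=\zeta(2-2w)\sum_{l\mid c}\mu(l)l^{2w-2}$. Therefore
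\[
\mathcal A_0(m)=\frac X{\sqrt c}\sum_{l\mid c}\mu(l)\Psi_m(y_l),\qquad y_l=\frac{Xl^2}c,
\]
where
\[
\Psi_m(y)=\frac{\varphi(r)}r\cdot\frac1{2\pi i}\int_{(3/4)}\tP(w)\gamma^+(w)\big(2^{w-1}-2^{-w}\big)\frac{\zeta(2-2w)}{\zeta_{2m}(2w)}\,y^{w-1}dw.
\]
For $y\ge1$ this is $O(y^{-1/4})$. For $y<1$ we move to $\Re w=5/4$, crossing the simple pole of $\gamma^+$ at $w=1$, whose residue is $-1$. As $\zeta(0)=-1/2$ and $\zeta_2(2)=\pi^2/8$, we obtain
\begin{equation}\label{eq:Psi}
\Psi_m(y)=-\frac2{\pi^2}\tP(1)\one[y<1]+O\Big(\min(y,y^{-1})^{1/4}+\sum_{p\mid m}\frac1p\Big).
\end{equation}

\medskip\noindent\emph{Step 4: summing the main terms.}
By \eqref{eq:diag} and \eqref{eq:Psi}, the average is, up to $O(X^{-\vep})$,
\begin{multline}\label{eq:last}
\sum_{\mathbf m}\frac{\alpha(\mathbf m)}{\sqrt c}\bigg\{\tP(1)\Big(\one[c=1]-\frac12\sum_{l\mid c}\mu(l)\one[y_l<1]\Big)\\
+O\Big(\sum_{p\mid m}\frac1p+\sum_{l\mid c}\min(y_l,y_l^{-1})^{1/4}\Big)\bigg\}.
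\end{multline}
The expression in braces is bounded. Group the indices $i$ into blocks according to the prime dividing $m_i$. A block of size $t$, with prime $p$ and $p^v\,\|\,m$, has weight $\ll(\log p/L)^tp^{-\lceil v/2\rceil}$ in $\alpha(\mathbf m)/\sqrt c$. Summed over $p\le X^2$ and over the exponents, this is $O(1)$. It is $O(1/L)$ if we restrict to $v\ge3$ or insert a further factor $1/p$.

So, with error $O(1/L)$, we may discard the term $\sum_{p\mid m}1/p$ and keep only three kinds of block: a singleton with $m_i=p_i$, a singleton with $m_i=p^2$, and a pair with $m_i=m_j=p$. The blocks of the first kind make up $J$, and now $c=\prod_{i\in J}p_i$. Given $l\mid c$, set $\xi_i=-1$ if $p_i\mid l$ and $\xi_i=1$ otherwise. Then
\[
\mu(l)=\prod_{i\in J}\xi_i,\qquad y_l=X\prod_{i\in J}p_i^{-\xi_i}.
\]
If $J$ is empty, the last error term in \eqref{eq:last} is $O(X^{-1/4})$. Otherwise it contributes $O(1/L)$: sum first over one of the $p_i$, and use that $\sum_p\frac{\log p}p\min(p/z,z/p)^{1/4}\ll1$ uniformly in $z>0$.

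In the main term, now written as a sum over $\xi$, we may let the primes of different blocks coincide, again at a cost of $O(1/L)$. By Mertens' theorem, the measure with mass $\log p/(pL)$ at $\log p/L$, for each odd $p$, has distribution function $u+O(1/L)$. The integrands have compact support and uniformly bounded variation in each variable. We may therefore replace this measure by $du$, one variable at a time, with error $O(1/L)$. The blocks outside $J$ give $\mathcal G([n]\setminus J)$, and for non-empty $J$ the blocks in $J$ give $\mathcal E(J)$. Comparison with \eqref{eq:M} completes the proof.
\end{proof}

\subsection{Reducing to the prime sum estimate}

We return to a weight $\Phi$ with $\tP(1)=1$.

\begin{theorem}[Reduction to prime sums]\label{thm:reduction}
\
\begin{enumerate}
\item If $(\tau_1,\dots,\tau_n)$ is admissible, then \eqref{eq:moments} holds.
\item Let $\theta_0\le2$, and suppose that every tuple with sum less than $\theta_0$ is admissible. Then \eqref{eq:main} holds for all $n$ when $\hf$ is supported in $\sum|u_i|<\theta_0$.
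\end{enumerate}
\end{theorem}

\begin{proof}
The explicit formula, which is valid wherever the zeros lie, reads
\[
Z(d;f)=\frac{\hf(0)}L\log\frac{8d}\pi+\frac1L\int_\R f(x)\,\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{\pi ix}L\Big)dx-2S(d;f).
\]
Thus $Z(d;f)=z_X+\hf(0)L^{-1}\log(d/X)-2S(d;f)$, where $z_X=\hf(0)+O(1/L)$ is independent of $d$. Expand $\prod_iZ(d;f_i)$ and apply Proposition \ref{prop:NT} to each sub-tuple, with the weights $\Phi(x)(\log x)^j$. The terms with $j\ge1$ are $O(1/L)$. By \eqref{eq:ZU} and \eqref{eq:RMT}, the others give the right-hand side of \eqref{eq:moments}. This proves (1).

For (2), first let $f(x)=\prod f_i(x_i)$, and write $f_F=\prod_{i\in F}f_i$ for $F\subseteq[n]$. M\"obius inversion over the set partitions $\pi$ of $[n]$, as in \cite{Rub,Gao}, gives
\[
D^{(n)}(d;f)=\sum_\pi\prod_{F\in\pi}(-2)^{|F|-1}(|F|-1)!\,Z(d;f_F).
\]
The same identity holds for the eigenangles of $U$. The transform of $f_F$ is supported in $|u|\le\sum_{i\in F}\tau_i$, so part (1) applies to each $\pi$. Hence $\langle D^{(n)}(d;f)\rangle$ is within $O(1/L)$ of the limiting $n$-level density of $\USp(2N)$. That limit is $\int fW^{(n)}_{\USp}$; see \cite{KS1} or \cite[\S1.3]{ERR}.

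For general $f$, a partition of unity, even in each variable, reduces to the case where $\hf$ is supported in a box $\prod(-\tau_i,\tau_i)$ with $\sum\tau_i<\theta_0$. Expand $\hf$ in a cosine series on the box. Multiply by a product of smooth even cutoffs which is supported in the box and equals $1$ on the support of $\hf$. This expresses $f$ as a series of product test functions with rapidly decreasing coefficients. For fixed $\tau_i$, the error terms above are $O(L^{-1}\prod_i\|\hf_i\|_{C^A})$ for some $A$. These norms grow polynomially along the series, so the errors sum to $O(1/L)$.
\end{proof}

\section{The prime sum estimate}\label{sec:estimate}

To prove admissibility, it suffices to find $\delta_0>0$ such that for every small $\vep$, with a suitable $A=A(\vep)$,
\begin{equation}\label{eq:key2}
\sumb_{|\kappa|\le D}R_J(\kappa)\ll X^{-\delta_0+O(\vep)}\big(\sqrt Q+\sqrt{XD}\big)\qquad(1\le D\le X^{\theta/2+\vep}).
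\end{equation}
We can then fix $\vep$ small and take $\delta=\vep$.

For square-free $\kappa\ne1$, let $\chi$ be the primitive character attached to $\mathbb Q(\sqrt\kappa)$. Its conductor is at most $4|\kappa|$, and $\chi(p)=(\frac\kappa p)$ for odd $p$. Different $\kappa$ give different characters. Let $\beta_\kappa$ be the maximum of $1/2$ and the real parts of the zeros of $L(s,\chi)$ with $|\Im\rho|\le X^\vep$.

\begin{lemma}\label{lem:zeros}
If $A$ is large in terms of $\vep$, then $R_I(\kappa)\ll L^nQ_I^{\beta_\kappa-1/2}$ for all $I\subseteq J$ and all square-free $\kappa\neq 1$ with $|\kappa|\le X$.
\end{lemma}

\begin{proof}
Let $h$ be an $A$-weight and $1\le P\le X^2$. Including the prime $2$ and the higher prime powers changes $T(\kappa;h,P)$ by $O(1)$. Mellin inversion and a shift to $\Re s=-1/2$ then give
\[
T(\kappa;h,P)=-\sum_\rho\widetilde h(\rho-\tfrac12)P^{\rho-1/2}+O(L),
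\]
where $\rho$ runs over the non-trivial zeros of $L(s,\chi)$. We have $\widetilde h(\rho-\frac12)\ll(1+|\Im\rho|)^{-A}$, and $O(L+\log(|t|+2))$ zeros satisfy $|\Im\rho-t|\le1$. The zeros with $|\Im\rho|\le X^\vep$ therefore contribute $O(LP^{\beta_\kappa-1/2})$. The rest contribute $O(LX^{1-\vep(A-2)})=O(1)$. Multiplying over $i\in I$ proves the lemma.
\end{proof}

\subsection{Using zero density}

\begin{proposition}\label{prop:density}
Let $1/2\le B<1$, and suppose that no quadratic Dirichlet $L$-function vanishes in $\Re s>B$. Let $g$ be continuous on $[1/2,B]$, with $g(1/2)=1$ and $g(\sigma)\ge1-\sigma$. Suppose that for some $C$ and each $\sigma\in(1/2,B]$,
\[
N(\sigma,T;D)\ll_{\sigma,\vep}T^CD^{g(\sigma)+\vep}\qquad(D,T\ge2).
\]
Put $g_0=\min(g,1/2)$. Then a tuple with sum $\theta<2$ is admissible provided that
\begin{equation}\label{eq:crit}
\theta\Big(\sigma-1+\frac{g(\sigma)+g_0(\sigma)}2\Big)<g_0(\sigma)\qquad\text{for all }\sigma\in[1/2,B].
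\end{equation}
\end{proposition}

\begin{proof}
Divide $[1/2,B]$ into $O(1/\vep)$ intervals of length at most $\vep$, and consider one with left endpoint $\sigma$. The number of $|\kappa|\le D$ with $\beta_\kappa$ in this interval is $\ll X^{O(\vep)}D^{g(\sigma)}$; for $\sigma=1/2$ this is the trivial bound. By Lemma \ref{lem:zeros}, these $\kappa$ contribute $\ll X^{O(\vep)}D^gQ^{\sigma-1/2}$.

Since $0<g_0\le1/2$, we have $\sqrt Q+\sqrt{XD}\ge Q^{1/2-g_0}(XD)^{g_0}$. Hence
\[
\frac{D^gQ^{\sigma-1/2}}{\sqrt Q+\sqrt{XD}}\le D^{g-g_0}Q^{\sigma-1+g_0}X^{-g_0}\le X^{\theta(\sigma-1+(g+g_0)/2)-g_0+O(\vep)}.
\]
Here we used $D\le X^{\theta/2+\vep}$ and $Q\le X^\theta$, noting that the exponents of $D$ and $Q$ are non-negative. By \eqref{eq:crit} and compactness, the last exponent is at most $-\delta_0+O(\vep)$, with $\delta_0>0$ independent of $\sigma$ and $\vep$. This gives \eqref{eq:key2}.
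\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:qrh} and \eqref{eq:ZD}, we may take $B=7/8$ and $g(\sigma)=3(1-\sigma)/(2-\sigma)$. Let $\theta<8/5$.

For $\sigma\ge4/5$ we have $g_0=g$ and $\sigma-1+g=(1+\sigma)g/3$. So \eqref{eq:crit} reads $\theta<3/(1+\sigma)$, which holds for $\sigma\le7/8$.

For $\sigma\le4/5$ we have $g_0=1/2$. With $y=2-\sigma$,
\begin{equation}\label{eq:mid}
\sigma-1+\frac{g+g_0}2=\frac{11}4-y-\frac3{2y}\le\frac{11}4-\sqrt6<0.301.
\end{equation}
As $0.301\cdot8/5<1/2$, condition \eqref{eq:crit} holds here too. Now apply Theorem \ref{thm:reduction}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DH}]
Take $B=7/8$ and $g(\sigma)=2(1-\sigma)$. Condition \eqref{eq:crit} reads $\theta/4<1/2$ for $\sigma\le3/4$, and $\theta(1-\sigma)<2(1-\sigma)$ for $\sigma\ge3/4$. Both hold when $\theta<2$, so Theorem \ref{thm:reduction}(2) applies.
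\end{proof}

\subsection{Using the large sieve}

When all the prime sums are short, we can arrange them into two products of nearly equal length and a small remainder. The large sieve handles the two products, and the remainder supplies the power saving.

\begin{proof}[Proof of Theorem \ref{thm:moments}]
By Theorem \ref{thm:reduction}(1), it is enough to prove \eqref{eq:key2}. We first show that, for $I\subseteq J$,
\begin{equation}\label{eq:L2}
\sumb_{|\kappa|\le D}R_I(\kappa)^2\ll X^{O(\vep)}(D+Q_I).
\end{equation}
For $I'\subseteq I$, the product $\prod_{i\in I'}T(\kappa;h_i,P_i)$ has the form $\sum_ma_m(\frac\kappa m)$, with $m\le2^nQ_I$ odd and $a_m\ll L^nm^{-1/2}$. Write $m=ql^2$ with $q$ square-free. For fixed $l$, discard the factor $(\frac\kappa{l^2})\in\{0,1\}$. Fix the sign of $\kappa$, its parity, and the class of its odd part modulo $4$. Quadratic reciprocity and \eqref{eq:LS} then show that the sum over $q$ has $\ell^2$-norm $\ll X^{O(\vep)}(D+Q_I)^{1/2}/l$ as a function of $\kappa$. Summing over $l$ and $I'$ by Minkowski's inequality gives \eqref{eq:L2}.

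Put $\tau=\max_i\tau_i$ and $\eta=(2-\theta-\frac32\tau)/8$, so that $0<\eta\le1/4$.

Suppose first that $Q\le X^{1-\eta}D$. Distribute the indices of $J$ between two sets $I_1,I_2$, adding each in turn to the set whose product of lengths is smaller. The final products are within a factor $X^\tau$ of each other, so both are at most $X^{(\theta+\tau)/2}$. By Cauchy--Schwarz and \eqref{eq:L2},
\[
\sumb_{|\kappa|\le D}R_J(\kappa)\ll X^{O(\vep)}\big(\sqrt Q+X^{(\theta+\tau)/4}\sqrt D\big)\ll X^{-\eta/2+O(\vep)}\sqrt{XD}.
\]

Suppose now that $Q>X^{1-\eta}D$. Then $X^{-\eta}\sqrt Q\ge1$ and $D\le X^{\theta/2-1+\eta}\sqrt Q$. Order $J$. Let $I_1$ be the longest initial segment, and $I_2$ the longest final segment, whose product of lengths is at most $X^{-\eta}\sqrt Q$. These segments cannot cover $J$, so they are disjoint. By maximality,
\[
Q_{I_j}=X^{-t_j}\sqrt Q\qquad\text{with }\eta\le t_j\le\eta+\tau.
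\]
The set $I_3$ of remaining indices has $Q_{I_3}=X^{t_1+t_2}$. Lemma \ref{lem:zeros} and Theorem \ref{thm:qrh} give $R_{I_3}(\kappa)\ll L^nX^{3(t_1+t_2)/8}$. Applying Cauchy--Schwarz and \eqref{eq:L2} to $R_{I_1}R_{I_2}$, we get
\[
\sumb_{|\kappa|\le D}R_J(\kappa)\ll X^{O(\vep)}\sqrt Q\prod_{j=1}^2\Big(X^{\theta/2-1+\eta+3t_j/4}+X^{-t_j/4}\Big)^{1/2}.
\]
Since $\theta/2-1+3\tau/4=-4\eta$, both exponents in the parentheses are at most $-\eta/4$. Thus \eqref{eq:key2} holds in both cases with $\delta_0=\eta/4$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Dependence on the zero-free half-plane}\label{sec:B}

Using the Weyl bound, Corrigan \cite{Co} showed that $N(\sigma,T;D)\ll T^CD^{8(1-\sigma)/3+\vep}$. This exponent agrees with that of \eqref{eq:ZD} at $\sigma=7/8$. If we use it for $\sigma\ge7/8$, then \eqref{eq:crit} becomes $\theta<8/5$ there. So Theorem \ref{thm:main} follows from any zero-free half-plane $\Re s>B$ with $B<1$. The proof of Theorem \ref{thm:DH} likewise works for any such $B$.

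In the other direction, by \eqref{eq:mid}, a zero-free half-plane $\Re s>B$ gives \eqref{eq:main} for support in
\[
\sum|u_i|<\min\Big(\frac3{1+B},\ \frac2{11-4\sqrt6}\Big).
\]
The second number is $1.6638\ldots$. The refinements of Theorem \ref{thm:qrh} by Liu \cite{Liu} and by Xu and Sang \cite{XS}, the latter with $B=0.8748867$, therefore replace $8/5$ by $1.60009$.

\subsection{What stands between $8/5$ and $2$?}\label{sec:limit}

The following hypothetical configuration shows where our argument stops; we do not suggest that it occurs. Suppose that about $D^{1/3}$ quadratic characters of conductor about $D$ have $|T(\kappa;h,P)|\approx P^{3/8}$ at the length $P=D^{4/9}$. This is just compatible with \eqref{eq:LS} and Theorem \ref{thm:qrh}, and $P^{3/8}=D^{1/6}$ is the size allowed by the Weyl bound. With six such factors we have $Q=D^{8/3}$, and the left-hand side of \eqref{eq:key} is at least of order $D^{4/3}=\sqrt Q$. Then \eqref{eq:key} fails as soon as $XD\le Q$, that is, as soon as $Q\ge X^{8/5}$. A substantial extension of Theorem \ref{thm:main} by this method thus seems to require a new bound for the frequency of large real character sums.

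\appendix

\section{Moments of traces}\label{app}

We prove Lemma \ref{lem:traces}, using the notation of \cite{Mac} for symmetric functions. Let $p_{\mathbf k}=p_{k_1}\cdots p_{k_n}$ be the product of power sums, and call a partition \emph{even} if all its parts are even. The integral of the Schur function $s_\nu$ over $\USp(2N)$ is $1$ if $\nu$ has at most $2N$ rows and its conjugate is even, and is $0$ otherwise \cite[VII.6]{Mac}. Expand $p_{\mathbf k}$ in Schur functions and apply the involution $\omega$, which conjugates partitions and sends $p_k$ to $(-1)^{k-1}p_k$. Only even degrees contribute, so
\begin{equation}\label{eq:pair}
\int_{\USp(2N)}\prod_{i=1}^n(-\tr U^{k_i})\,dU=\Big\langle p_{\mathbf k},\sum_{\nu\text{ even},\ \nu_1\le2N}s_\nu\Big\rangle,
\end{equation}
where the brackets now denote the Hall inner product.

Without the condition on $\nu_1$, the sum is given by Littlewood's identity \cite[I.5, Example 5]{Mac}:
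\[
\mathcal S:=\sum_{\nu\text{ even}}s_\nu=\prod_{i\le j}(1-x_ix_j)^{-1}=\exp\Big(\sum_{k\ge1}\frac{p_k^2+p_{2k}}{2k}\Big).
\]
In degrees at most $4N$, the omitted partitions are exactly the $(j,\nu)$ with $j>2N$ even and $\nu$ even, since the inequality $\nu_1\le j$ is then automatic. Bernstein's formula \cite[I.5, Example 29]{Mac} states that
\[
s_{(j,\nu)}=[z^j]\ \exp\Big(\sum_{k\ge1}\frac{p_kz^k}k\Big)\,s_\nu\big|_{p_k\mapsto p_k-z^{-k}}.
\]
The substitution $p_k\mapsto p_k-z^{-k}$ multiplies $\mathcal S$ by $\exp(-\sum_kp_kz^{-k}/k)$. So in degrees at most $4N$, the sum in \eqref{eq:pair} agrees with
\[
\mathcal S-\sum_{\substack{j>2N\\ j\text{ even}}}[z^j]\ \mathcal S\exp\Big(\sum_{k\ge1}\frac{p_k(z^k-z^{-k})}k\Big).
\]
Pairing with $p_{\mathbf k}$ amounts to applying $\prod_ik_i\,\partial/\partial p_{k_i}$ and setting every $p_k=0$. By the Leibniz rule, we sum over the set $J$ of derivatives that fall on the last exponential. These give $\prod_{i\in J}(z^{k_i}-z^{-k_i})$, and the others, applied to $\mathcal S$, give $G([n]\setminus J)$. Extracting the coefficients of $z^j$ proves the lemma. \qed

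\end{document}
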